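\documentclass{article}
\usepackage[margin = 1 in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks = true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\allowdisplaybreaks

\begin{document}
\title{Loss of Aging in Spherical Spin Glasses with Non-reciprocal Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cugliandolo--Kurchan equations of a spherical mixed $p$-spin model whose random force is not a gradient. Since the work of Crisanti and Sompolinsky it has been predicted that such a force removes aging at every positive temperature. We prove this for an explicit range of asymmetries that does not depend on the temperature. For the pure $p$-spin model with $p\geq3$ and reciprocity parameter $\lambda$, where $\lambda=1$ is the gradient case, the range is $\lambda<1/\sqrt{p-1}$, and correlations decay exponentially, uniformly in the waiting time and the temperature. For arbitrarily weak asymmetry and any mixture, we prove that the Edwards--Anderson parameter is zero whenever it exists, and that correlations then decay uniformly in the waiting time. The same decay holds if the overlap of two copies relaxes monotonically or settles into a periodic motion. The proofs cut the response equation at one time and compare the result with the sensitivity of the dynamics to the noise.
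\end{abstract}

\section{Introduction}

In neural networks, ecosystems and sheared fluids, the forces between the degrees of freedom do not derive from an energy. A basic question is whether glassy behavior survives in such systems. Parisi \cite{Par} suggested that asymmetric synapses could free a neural network from its spin glass states. Crisanti and Sompolinsky \cite{CS} solved the spherical model with asymmetric pair interactions, and found that any asymmetry removes the spin glass phase at every positive temperature.

For nonlinear forces there is no explicit solution. Cugliandolo, Kurchan, Le Doussal and Peliti \cite{CKLP} studied the mean-field equations of the asymmetric $p$-spin model numerically, and concluded that aging from a random start is again interrupted, although deep stable states persist. This prediction underlies the mean-field theory of driven glasses \cite{BBK}; see also \cite{FU}. It is specific to unstructured asymmetry. Two identical spherical Sherrington--Kirkpatrick (SK) models with an antisymmetric coupling between them do age, as predicted in \cite{Lor} and proved by Auffinger and Biswas \cite{AB}. In this paper we address the prediction of \cite{CS,CKLP}.

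Fix $m\geq2$, real numbers $a_2,\ldots,a_m$ with $a_m\neq0$, and $\lambda_2,\ldots,\lambda_m\in[0,1]$. Let
\[
\xi_p(r)=\frac{a_p^2}{p!}r^p,\qquad \xi=\sum_{p=2}^m\xi_p,\qquad \zeta=\sum_{p=2}^m\lambda_p\xi_p,\qquad \nu=\xi-\zeta .
\]
Let $H_N$ be a centered Gaussian field on $\R^N$ with covariance $N\zeta(x\cdot y/N)$. Let $V_N$ be an independent vector field whose coordinates are independent centered Gaussian fields with covariance $\nu'(x\cdot y/N)$. At inverse temperature $\beta>0$, the dynamics is
\begin{equation}\label{lan}
dx(t)=\big[\beta\nabla H_N(x(t))+\beta V_N(x(t))-\mu_N(t)x(t)\big]dt+dB(t).
\end{equation}
Here $\mu_N$ is the Lagrange multiplier of the spherical constraint and $x(0)$ is independent of the disorder. The force is a gradient when $\nu\equiv0$.

The limit $N\to\infty$ is described by a correlation $C$ and a response $R$ which, for $s>t\geq0$, satisfy
\begin{align}
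\partial_sR(s,t)&=-\mu(s)R(s,t)+\beta^2\int_t^s\zeta''(C(s,u))R(s,u)R(u,t)du,\label{eqR}\\
\partial_sC(s,t)&=-\mu(s)C(s,t)+\beta^2\int_0^s\zeta''(C(s,u))R(s,u)C(u,t)du+\beta^2\int_0^t\xi'(C(s,u))R(t,u)du,\label{eqC}\\
\mu(s)&=\frac12+\beta^2\int_0^s\big[\xi'(C(s,u))+C(s,u)\zeta''(C(s,u))\big]R(s,u)du,\label{eqmu}
\end{align}
with $C(t,s)=C(s,t)$, $R(t,s)=0$ and $C(t,t)=R(t,t)=1$. These are the equations of \cite{CK}, in the form used in \cite{CKLP,BBK}. The prediction is a statement about them, and we take them as the definition of the model; the system \eqref{lan} serves only for interpretation. They have a unique global solution, and it is positive (Proposition \ref{prop:rep}).

We also need the overlap of two copies \cite{CD,BBM}. For $t\geq0$, let $Q_t$ be the unique continuous solution of
\begin{equation}\label{eqQ}
Q_t(s,s')=R(s,0)R(s',0)+\int_0^tR(s,u)R(s',u)du+\beta^2\int_0^s\!\int_0^{s'}R(s,u)\xi'(Q_t(u,v))R(s',v)dvdu .
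\end{equation}
It describes two copies of \eqref{lan} that share the disorder and the trajectory up to time $t$, and have independent noises afterwards. Equivalently, it is the Gram kernel of the \emph{averaged trajectory}, obtained by averaging $x(s)$ over the noise after time $t$. We will see that, for a constant $\eta<\infty$,
\begin{equation}\label{CRQ}
C(s,t)^2\leq Q_t(s,s)\qquad\text{and}\qquad R(s,t)^2\leq\eta\,Q_t(s,s),\qquad s\geq t\geq0 .
\end{equation}
Thus aging is absent, and the whole past is forgotten within a bounded time, as soon as
\begin{equation}\label{noaging}
\lim_{\tau\to\infty}\ \sup_{t\geq0}\ Q_t(t+\tau,t+\tau)=0 .
\end{equation}

Our first result proves \eqref{noaging} at all temperatures, under a condition on the mixture alone. Define $\alpha\geq0$ by
\[
\alpha^2=\sup_{0<r\leq1}\frac{1}{\xi''(r)}\sum_{p=2}^m(p-1)\lambda_p^2\,\xi_p''(r).
\]

\begin{theorem}\label{thm1}
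Suppose that $\alpha<1$, and let $\beta>0$ be arbitrary. If $a_2=0$, then
\[
Q_t(s,s)\leq\exp\Big(-\frac{(1-\alpha)^2}{2}(s-t)\Big)\qquad\text{for all }s\geq t\geq0 .
\]
If $a_2\neq0$, there is $\kappa>0$ such that $Q_t(s,s)\leq2(1+s-t)^{-\kappa}$ for all $s\geq t\geq0$.
\end{theorem}

\begin{remark}
If $\lambda_p=\lambda$ for all $p$, then $\alpha^2=\lambda^2(1+\xi'''(1)/\xi''(1))$. For the pure $p$-spin model the condition is $\lambda<1/\sqrt{p-1}$. For mixtures close to the SK model it allows $\lambda$ close to $1$.
\end{remark}

The next two results concern arbitrarily weak non-reciprocity. The distance between two points of the averaged trajectory is
\[
\rho_t(u,v)=\big(Q_t(u,u)-2Q_t(u,v)+Q_t(v,v)\big)^{1/2},\qquad u,v\geq t .
\]
Let $\cN_\delta(t,s)$ be the least number of closed $\rho_t$-balls of radius $\delta$, centered in $[t,\infty)$, that cover $[t,s]$. We show that the averaged trajectory cannot stay confined away from the origin.

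\begin{theorem}\label{thm2}
Let $\beta>0$. For every $c>0$ there is $\delta>0$, and for every $d\geq1$ there is then $\kappa>0$, with the following property. If $0\leq t_0<s$ and
\[
\nu''(Q_{t_0}(u,v))\geq c\ \text{ for all }u,v\in[t_0,s],\qquad \cN_\delta(t,s)\leq d\ \text{ for all }t\in[t_0,s],
\]
then $Q_{t_0}(s,s)\leq2(1+s-t_0)^{-\kappa}$. If moreover $a_2=0$, then $Q_{t_0}(s,s)\leq e^{-\kappa(s-t_0)}$.
\end{theorem}

This rules out the usual glassy scenarios. We say that the \emph{Edwards--Anderson parameter} exists and equals $q$ if
\[
\lim_{\tau,\tau'\to\infty}\ \limsup_{t\to\infty}\ |Q_t(t+\tau,t+\tau')-q|=0 .
\]
We call the averaged trajectory \emph{recurrent} if for every $\delta>0$ there is $\ell=\ell(\delta)$ such that the following holds for every $L\geq2\ell$ and all sufficiently large $t$: for each $v\in[t+\ell,t+L]$, every interval of length $\ell$ in $[t+\ell,t+L]$ contains a time $w$ with $\rho_t(v,w)\leq\delta$. This allows the averaged trajectory to settle into a periodic or quasi-periodic motion on time scales short compared with the age, as it does in the oscillating aging of \cite{Lor,AB}.

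\begin{theorem}\label{thm3}
Suppose that $\nu\not\equiv0$, and let $\beta>0$ be arbitrary. Then \eqref{noaging} holds under any one of the following conditions.
\begin{enumerate}
\item[(a)] The Edwards--Anderson parameter exists.
\item[(b)] The averaged trajectory is recurrent.
\item[(c)] For all $s'\geq t\geq0$, the function $s\mapsto Q_t(s,s')$ is non-increasing on $[t,\infty)$.
\item[(d)] $\nu''(0)>0$, and $\sup_L\limsup_{t\to\infty}\cN_\delta(t,t+L)<\infty$ for every $\delta>0$.
\end{enumerate}
In particular, the Edwards--Anderson parameter is zero whenever it exists.
\end{theorem}

\begin{remark}
The hypothesis $\nu\not\equiv0$ cannot be dropped, since the reciprocal SK model has $q>0$ at low temperature \cite{CD}. Theorem \ref{thm3} excludes the aging scenario of \cite{CK,BBM} under any amount of non-reciprocity. It falls short of an unconditional proof of \eqref{noaging} when $\alpha\geq1$: we do not exclude an averaged trajectory that remains macroscopic and wanders without recurrence. We also do not prove convergence to a stationary solution, and we do not expect our rates to be sharp.
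\end{remark}

Let us compare with earlier rigorous work. For $\nu\equiv0$, the limiting equations were derived in \cite{BDG2,DGM}, and aging for the SK model was proved in \cite{BDG1}. Uniform decay of correlations at sufficiently high temperature is the subject of \cite{DGM} and, for two non-reciprocally coupled copies, of \cite[Section 6]{AB}. Both arguments are perturbative in $\beta$. The recent analyses \cite{GL,MV} of asymmetric spherical models concern linear forces. We are not aware of an earlier proof of loss of aging at low temperature for a nonlinear, partially reciprocal spherical model.

For positivity and a priori bounds we use the expansion of $R$ over binary trees in \cite[Lemma 4.3]{AB}, whose scalar form goes back to the non-crossing expansion of Guionnet and Mazza \cite{GM}. In \cite{AB} each tree is bounded separately, which gives decay only for small $\beta$. To prove decay, we instead cut the response equation at a time $t$. Iterating the cut produces chains, and the same chains, paired with each other, add up to $\partial_tQ_t(s,s)$. The Cauchy--Schwarz inequality then leads to a bound of Poincar\'e type, $Q_t(s,s)\leq\eta\,\partial_tQ_t(s,s)$, provided that each link of the chain costs a factor less than one. Non-reciprocity supplies this factor. The Hilbert space that we use is a nonlinear analogue of the full Fock space of free probability \cite{VDN}, and Lemma \ref{lem:der} is a mean-field form of the Clark--Ocone formula. The idea of resampling the randomness in many small steps, used in Section \ref{sec5}, is familiar from the work of Huang and Sellke \cite{HS}.

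Section \ref{sec2} contains the tree representation and the a priori bounds. In Section \ref{sec3} we expand the averaged trajectory in chains. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec5}. From now on we take $\beta=1$, replacing $a_p$ by $\beta a_p$. This does not change $\alpha$.

\section{Binary trees and a priori bounds}\label{sec2}

Write $\Sigma(s,u)=\zeta''(C(s,u))R(s,u)$. We treat the initial condition as noise received during $[-1,0]$, and accordingly set $R(s,u)=R(s,0)$ for $u\in[-1,0]$. For finite rooted binary trees, define $\omega_\emptyset=1$ and
\[
\omega_\T(s,t)=\int_t^s\!\int_u^s\zeta''(C(v,u))\,\omega_{\T_1}(v,u)\,\omega_{\T_2}(u,t)\,dvdu,
\]
where $\T_1,\T_2$ are the two subtrees of the root of $\T$. Let $|\T|$ be the number of internal vertices.

\begin{lemma}[Trees and cuts]\label{lem:tree}
Let $C$ and $\mu$ be continuous, with $|C|\leq1$, and let $R$ solve \eqref{eqR}. Then, for $s\geq t\geq0$,
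\begin{equation}\label{tree}
R(s,t)=e^{-\int_t^s\mu(u)du}\sum_\T\omega_\T(s,t),\qquad \sum_\T|\omega_\T(s,t)|\leq e^{2\sqrt{\zeta''(1)}(s-t)} .
\end{equation}
Moreover, for $-1\leq u\leq t$,
\begin{equation}\label{cut}
R(s,u)=R(s,t)R(t,u)+\int_t^sR(s,v)\int_0^t\Sigma(v,w)R(w,u)\,dwdv .
\end{equation}
\end{lemma}

\begin{proof}
The first part is the scalar case of \cite[Lemma 4.3]{AB}. By induction, $|\omega_\T(s,t)|\leq\zeta''(1)^{n}(s-t)^{2n}/(2n)!$ when $|\T|=n$, and there are at most $4^n$ such trees. Hence the sum $H=\sum_\T\omega_\T$ converges, obeys the stated bound, and solves $H(s,t)=1+\int_t^s\int_u^s\zeta''(C(v,u))H(v,u)H(u,t)dvdu$. So does $e^{\int_t^s\mu}R(s,t)$, and the two agree by Gr\"onwall's lemma.

For \eqref{cut}, fix $u$ and $t$. As functions of $s\geq t$, both sides solve the linear equation
\[
Z'(s)=-\mu(s)Z(s)+\int_t^s\Sigma(s,w)Z(w)dw+\int_0^t\Sigma(s,w)R(w,u)dw,\qquad Z(t)=R(t,u),
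\]
which has a unique solution.
\end{proof}

Each internal vertex of a tree carries a time interval, and the intervals that contain $t$ are nested. The identity \eqref{cut} isolates the outermost one.

We next realize $C$ as a Gram kernel. Let $\cH_0=L^2([-1,\infty))$ and $\cH_{n+1}=\cH_0\oplus\bigoplus_{p=2}^m\Sym^{p-1}\cH_n$. Here $\Sym^k\cH_n$ is the space of symmetric tensors, with the norm of $\cH_n^{\otimes k}$. These real Hilbert spaces increase with $n$, and the completion $\cH$ of their union satisfies
\begin{equation}\label{fock}
\cH=\cH_0\oplus\bigoplus_{p=2}^m\Sym^{p-1}\cH .
\end{equation}
For $x\in\cH$, let $\psi_p(x)=a_p\,x^{\otimes(p-1)}/\sqrt{(p-1)!}$, regarded as an element of the $p$th summand of \eqref{fock}, and let $\psi=\sum_p\psi_p$. Then $\langle\psi_p(x),\psi_p(y)\rangle=\xi_p'(\langle x,y\rangle)$.

For $\theta\geq-1$, define orthogonal projections $P_\theta$ on $\cH$ recursively. On $\cH_0$, $P_\theta$ is multiplication by $\1_{[-1,\theta]}$, and on $\Sym^{p-1}\cH$ it is $P_\theta^{\otimes(p-1)}$. By induction on $n$ and density, $\theta\mapsto P_\theta$ is increasing and strongly continuous, and $P_{-1}=0$. Clearly $P_\theta\psi(x)=\psi(P_\theta x)$.

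\begin{prop}\label{prop:rep}
The system \eqref{eqR}--\eqref{eqmu} has a unique global solution. It satisfies $C>0$ and, with $\bar\mu=\frac12+\sum_pp\sqrt{\xi_p'(1)}$,
\begin{equation}\label{Rbd}
e^{-\bar\mu(s-t)}\leq R(s,t)\leq e^{(\bar\mu+2\sqrt{\zeta''(1)})(s-t)},\qquad s\geq t\geq0 .
\end{equation}
There is a continuous path of unit vectors $x_s=P_sx_s\in\cH$ such that
\begin{equation}\label{eqx}
x_s=R(s,\cdot)+\int_0^sR(s,u)\psi(x_u)du,\qquad C(s,s')=\langle x_s,x_{s'}\rangle .
\end{equation}
For $\theta\geq0$, the kernel $Q_\theta(s,s')\coloneqq\langle P_\theta x_s,P_\theta x_{s'}\rangle$ is the unique solution of \eqref{eqQ} with $t=\theta$. For $\theta\geq-1$ it is non-negative and non-decreasing in $\theta$, and
\begin{equation}\label{harnack}
Q_\theta(s,s')\geq e^{-\bar\mu(s-u)}Q_\theta(u,s'),\qquad s\geq u\geq0,\ s'\geq0 .
\end{equation}
\end{prop}

\begin{proof}
Picard iteration gives a unique local solution, which extends as long as $C$ and $R$ stay bounded. On its interval of existence, consider the Volterra equation for $x$ in \eqref{eqx}. Since $\psi$ is Lipschitz on bounded sets, it has a unique solution up to a possible blow-up time. The Gram kernel of this solution satisfies
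\begin{equation}\label{gram}
K(s,s')=\int_{-1}^\infty R(s,u)R(s',u)du+\int_0^s\!\int_0^{s'}R(s,u)\xi'(K(u,v))R(s',v)dvdu .
\end{equation}
So does $C$, by Lemma \ref{lem:app}, and Gr\"onwall's lemma gives $K=C$. Hence $\|x_s\|=1$, the path does not blow up, and $|C|\leq1$. Next,
\[
\Big|\int_0^sR(s,u)\xi_p'(C(s,u))du\Big|=|\langle x_s,\psi_p(x_s)\rangle|\leq\sqrt{\xi_p'(1)} .
\]
Since $r\xi_p''(r)=(p-1)\xi_p'(r)$, this gives $|\mu|\leq\bar\mu$. The upper bound in \eqref{Rbd} now holds for $|R|$ by \eqref{tree}, so the solution is global.

If $C\geq0$ on $[0,T]^2$, then all tree weights are non-negative there, which gives the lower bound in \eqref{Rbd}. Then \eqref{gram} gives $C(s,s')\geq R(s,0)R(s',0)>0$ on $[0,T]^2$. By continuity, both statements hold for every $T$.

On $[0,t]$ the path $P_tx_s$ solves the same equation as $x_s$, so $P_tx_t=x_t$. Applying $P_\theta$ to \eqref{eqx} shows that $Q_\theta$ solves \eqref{gram} with the first integral restricted to $[-1,\theta]$. For $\theta\geq0$ this is \eqref{eqQ}. The solution is unique by Gr\"onwall's lemma. The Picard iterates started from $0$ increase and are bounded by $C$, so they converge to $Q_\theta$. Each iterate is non-negative and non-decreasing in $\theta$. Finally, \eqref{cut} and \eqref{Rbd} give $R(s,w)\geq e^{-\bar\mu(s-u)}R(u,w)$ for all $w$. Inserting this in the equation for $Q_\theta$ proves \eqref{harnack}.
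\end{proof}

We can now verify \eqref{CRQ}. The first bound follows from $C(s,t)=\langle P_tx_s,x_t\rangle$. For the second, \eqref{cut} and \eqref{Rbd} give $Q_t(s,s)\geq\int_{t-1}^tR(s,u)^2du\geq e^{-2\bar\mu}R(s,t)^2$. Also, \eqref{harnack} with large $\theta$ gives $C(u,v)\geq e^{-\bar\mu|u-v|}$, and therefore
\begin{equation}\label{holder}
\rho_t(u,v)^2\leq\|x_u-x_v\|^2\leq2\bar\mu|u-v| .
\end{equation}

\section{Chain expansion of the averaged trajectory}\label{sec3}

Throughout this section we fix $0\leq t<s$ and write $\bar x_v=P_tx_v$. Let
\[
\cK=\bigoplus_{p=2}^m\cH^{\otimes(p-2)},\qquad \varphi_v=\bigoplus_{p=2}^m\frac{a_p}{\sqrt{(p-2)!}}\,\bar x_v^{\otimes(p-2)}\in\cK,
\]
with $\cH^{\otimes0}=\R$. Then $\langle\varphi_u,\varphi_v\rangle=\xi''(Q_t(u,v))$. On the simplex $s>v_1>\cdots>v_n>t$, consider the positive measure
\[
\pi_n(dv)=R(s,v_1)R(v_1,v_2)\cdots R(v_n,t)\,dv_1\cdots dv_n,
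\]
and let $\pi_0$ be a point mass of weight $R(s,t)$. The \emph{chain} of length $n$ is the tensor
\[
A_n=\int\varphi_{v_1}\otimes\cdots\otimes\varphi_{v_n}\,\pi_n(dv)\in\cK^{\otimes n}.
\]
By \eqref{Rbd}, there is a constant $\eta_0$, depending only on the model, such that
\begin{equation}\label{Acrude}
\|A_n\|\leq e^{\eta_0(s-t)}\frac{(\eta_0(s-t))^n}{n!}.
\end{equation}

\begin{lemma}[Sensitivity to the noise]\label{lem:der}
The function $t\mapsto Q_t(s,s)$ is Lipschitz on $[0,s]$, and $\partial_tQ_t(s,s)=\sum_{n\geq0}\|A_n\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eqQ}, the quotient $G_h=(Q_{t+h}-Q_t)/h$ solves the linear equation
\[
G_h(u,u')=\frac1h\int_t^{t+h}R(u,w)R(u',w)dw+\int_0^u\!\int_0^{u'}R(u,v)V_h(v,v')G_h(v,v')R(u',v')dv'dv,
\]
where $V_h=\int_0^1\xi''((1-r)Q_t+rQ_{t+h})dr\in[0,\xi''(1)]$. Its Neumann series converges on $[0,s]^2$ with bounds uniform in $h$. This proves the Lipschitz property, so $V_h\to\xi''(Q_t)$ as $h\to0$. The source term converges boundedly to $R(u,t)R(u',t)$ for $u,u'\neq t$. By dominated convergence, the $n$th term of the series at $(s,s)$ tends to
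\[
\iint\prod_{l=1}^n\xi''(Q_t(v_l,v_l'))\,\pi_n(dv)\pi_n(dv')=\|A_n\|^2.\qedhere
\]
\end{proof}

For $e\in\cK$, let $\iota(e):\cK\otimes\cH\to\cH$ be the operator $e'\otimes z\mapsto\langle e,e'\rangle z$. We call a family $(X_v)_{v\in[t,s]}$ of operators on $\cH$ \emph{$b$-admissible} if $X_v=\iota(U\varphi_v)S'$, where $S':\cH\to\cK\otimes\cH$ has norm at most one, and $U$ is a bounded operator on $\cK$ with
\begin{equation}\label{adm}
0\leq\langle U\varphi_u,U\varphi_v\rangle\leq b^2\xi''(Q_t(u,v))\qquad\text{for all }u,v\in[t,s].
\end{equation}

\begin{lemma}\label{lem:cs}
Let $0\leq i\leq n$, and let $X^l$ be $b_l$-admissible for $1\leq l\leq n$. Then, in operator norm,
\[
\Big\|\int(X^1_{v_1})^*\cdots(X^i_{v_i})^*X^{i+1}_{v_{i+1}}\cdots X^n_{v_n}\,\pi_n(dv)\Big\|\leq b_1\cdots b_n\|A_n\| .
\]
\end{lemma}

\begin{proof}
Write $X^l_v=\iota(U_l\varphi_v)S_l$, and let $z,z'\in\cH$ be unit vectors. Apply $S_n,S_{n-1},\ldots,S_{i+1}$ in turn to $z$, each time on the factor $\cH$. This gives a tensor $\wh z\in\cK^{\otimes(n-i)}\otimes\cH$ of norm at most one. In the same way, $S_1,\ldots,S_i$ applied to $z'$ give $\wh z'\in\cK^{\otimes i}\otimes\cH$. Let $M\in\cK^{\otimes n}$ be the contraction of $\wh z'$ with $\wh z$ over $\cH$, where the factor produced by $S_l$ is put in position $l$. The Hilbert--Schmidt norm is submultiplicative, so $\|M\|\leq1$. The tensor $M$ does not depend on $v_1,\ldots,v_n$, and
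\[
\big\langle X^i_{v_i}\cdots X^1_{v_1}z',\ X^{i+1}_{v_{i+1}}\cdots X^n_{v_n}z\big\rangle=\big\langle M,\ U_1\varphi_{v_1}\otimes\cdots\otimes U_n\varphi_{v_n}\big\rangle .
\]
Integrating against $\pi_n$, we see that the square of the operator norm is at most
\[
\Big\|\int U_1\varphi_{v_1}\otimes\cdots\otimes U_n\varphi_{v_n}\,\pi_n(dv)\Big\|^2=\iint\prod_{l=1}^n\langle U_l\varphi_{v_l},U_l\varphi_{v'_l}\rangle\,\pi_n(dv)\pi_n(dv').
\]
The claim follows from \eqref{adm}, because $\pi_n$ is positive.
\end{proof}

Two families will be used. Let $S:\cH\to\cK\otimes\cH$ vanish on $\cH_0$ and be the inclusion $\Sym^{p-1}\cH\subset\cH^{\otimes(p-2)}\otimes\cH$ on the $p$th summand of \eqref{fock}. Let $D$ and $\Lambda$ multiply the $p$th summand of $\cK$ by $\sqrt{p-1}$ and by $\lambda_p$, respectively. Set
\[
E_v=\iota(D^{-1}\varphi_v)S,\qquad F_v=\iota(\Lambda D\varphi_v)S .
\]
Directly from the definitions, $F_v$ vanishes on $\cH_0$, and
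\begin{equation}\label{EF}
E_v^*\bar x_v=\psi(\bar x_v),\qquad F_v\psi(z)=\zeta''(\langle\bar x_v,z\rangle)z\quad\text{for }z\in\cH .
\end{equation}
For $E$ and $F$, the inner products in \eqref{adm} are $\sum_p\xi_p''(Q_t)/(p-1)$ and $\sum_p(p-1)\lambda_p^2\xi_p''(Q_t)$. Hence $F$ is $\alpha$-admissible, and $E$ is $\gamma$-admissible, where
\[
\gamma=2^{-1/2}\ \text{ if }a_2=0,\qquad \gamma=1\ \text{ if }a_2\neq0 .
\]

\begin{prop}[Chain expansion]\label{prop:chain}
We have $\bar x_s=\sum_{i,n\geq0}Z_{i,n}$, where
\[
Z_{i,n}=\int E_{v_1}^*\cdots E_{v_i}^*F_{v_{i+1}}\cdots F_{v_{i+n}}x_t\ \pi_{i+n}(dv).
\]
\end{prop}

\begin{proof}
For $v\geq t$, let $y_v=R(v,\cdot)\1_{[-1,t]}+\int_0^tR(v,u)\psi(x_u)du$. Applying $P_t$ to \eqref{eqx} and using \eqref{EF},
\begin{equation}\label{vol1}
\bar x_v=y_v+\int_t^vR(v,v')E_{v'}^*\bar x_{v'}\,dv' .
\end{equation}
For $w\leq t$ we have $\langle\bar x_v,x_w\rangle=C(v,w)$, so \eqref{EF} also gives $F_vy_v=\int_0^t\Sigma(v,w)x_wdw$. Now consider the linear map $h\mapsto h+\int_0^th(u)\psi(x_u)du$ from $L^2([-1,t])$ to $\cH$. It sends $R(w,\cdot)$ to $x_w$ for $w\leq t$, and the restriction of $R(v,\cdot)$ to $y_v$ for $v\geq t$. Applying it to \eqref{cut}, we obtain
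\begin{equation}\label{vol2}
y_v=R(v,t)x_t+\int_t^vR(v,v')F_{v'}y_{v'}\,dv' .
\end{equation}
With $E$ and $F$ regarded as given, \eqref{vol1} and \eqref{vol2} are linear Volterra equations with bounded kernels on $[t,s]$. Their Neumann series converge absolutely. Substituting the second series into the first gives the result.
\end{proof}

\section{Decay of correlations at all temperatures}\label{sec4}

The following criterion turns a bound on the terms $Z_{i,n}$ into a differential inequality in the waiting time.

\begin{prop}\label{prop:crit}
Let $0\leq t_0<s$ and $W\geq1$. Suppose that for every $t\in[t_0,s)$ there are numbers $w_n\geq0$ with $\sum_nw_n\leq W$ and
\begin{equation}\label{hyp}
\|Z_{i,n}\|\leq\gamma^iw_n\|A_{i+n}\|\qquad\text{for all }i,n\geq0 .
\end{equation}
Then $Q_{t_0}(s,s)\leq2(1+s-t_0)^{-\kappa}$, where $\kappa>0$ depends only on $W$ and the model. If $a_2=0$, then also $Q_{t_0}(s,s)\leq\exp(-(s-t_0)/(2W^2))$.
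\end{prop}

\begin{proof}
By Proposition \ref{prop:chain}, $Q_t(s,s)^{1/2}=\|\bar x_s\|\leq\sum_kc_k\|A_k\|$, where $c_k=\sum_{i+n=k}\gamma^iw_n$.

If $a_2=0$, Young's inequality gives $\sum_kc_k^2\leq W^2\sum_i\gamma^{2i}=2W^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:der},
\[
Q_t(s,s)\leq2W^2\,\partial_tQ_t(s,s).
\]
We integrate over $[t_0,s]$ and use $Q_s(s,s)=1$.

In general, $c_k\leq W$. Put $\tau=s-t$ and $k_0=\lceil(1+4\eta_0)(1+\tau)\rceil$. By \eqref{Acrude},
\[
\sum_{k\geq k_0}\|A_k\|\leq e^{\eta_0\tau-k_0}\sum_{k\geq0}\frac{(e\eta_0\tau)^k}{k!}\leq e^{-\tau}.
\]
Applying the Cauchy--Schwarz inequality to the first $k_0$ terms, we get $Q_t(s,s)\leq2W^2(k_0\,\partial_tQ_t(s,s)+e^{-2\tau})$. Let $1/\kappa=2W^2(2+4\eta_0)$ and $f(\tau)=Q_{s-\tau}(s,s)$. Then $\kappa f+(1+\tau)f'\leq e^{-2\tau}$, and since $\kappa\leq1$,
\[
\big((1+\tau)^\kappa f\big)'\leq e^{-2\tau},\qquad 0<\tau\leq s-t_0 .
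\]
As $f(0)=1$, we conclude that $(1+\tau)^\kappa f(\tau)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The families $E$ and $F$ are $\gamma$- and $\alpha$-admissible, and $\|x_t\|=1$. By Lemma \ref{lem:cs}, \eqref{hyp} holds with $w_n=\alpha^n$ for all $0\leq t<s$. We apply Proposition \ref{prop:crit} with $W=1/(1-\alpha)$.
\end{proof}

\section{Arbitrarily weak non-reciprocity}\label{sec5}

The factor $p-1$ in the definition of $\alpha$ counts the slots of a symmetric tensor that $F_v$ may leave uncontracted. It disappears if the uncontracted slot can be told apart from the others. We arrange this by dividing the past into windows on which the averaged trajectory depends only weakly.

Fix $0\leq t<s$ and $-1=\theta_0\leq\theta_1\leq\cdots\leq\theta_J=t$, and let $\Pi_j=P_{\theta_j}-P_{\theta_{j-1}}$. Given $0<c\leq\xi''(1)$, choose $\delta>0$ and $b\in(0,1)$ such that
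\begin{equation}\label{consts}
8m\,\xi'''(1)\,\delta^2\leq c,\qquad b^2=1-\frac{c}{2\xi''(1)} .
\end{equation}

\begin{lemma}[Windows]\label{lem:win}
Suppose that $\nu''(Q_t(u,v))\geq c$ and $\|\Pi_j\bar x_v\|\leq2\delta$ for all $u,v\in[t,s]$ and all $j$. Then the family $\Pi_jF_v\Pi_{j'}$ is zero if $j>j'$, is $\sqrt m$-admissible if $j<j'$, and is $b$-admissible if $j=j'$.
\end{lemma}

\begin{proof}
Let $\wh P_\theta=\bigoplus_pP_\theta^{\otimes(p-2)}$ act on $\cK$; on the summand $p=2$ it is the identity. Then $SP_\theta=(\wh P_\theta\otimes P_\theta)S$. Hence $F_v$ maps the range of $P_\theta$ into itself, which is the first claim. The second follows from $\Pi_jF_v\Pi_{j'}=\iota(\Lambda D\varphi_v)(I\otimes\Pi_j)S\Pi_{j'}$ and $\alpha\leq\sqrt m$.

For the third, put $P^-=\wh P_{\theta_{j-1}}$ and $P^+=\wh P_{\theta_j}-\wh P_{\theta_{j-1}}$. These are mutually orthogonal projections that commute with $D$ and $\Lambda$, and $(I\otimes\Pi_j)S\Pi_j=((P^-+P^+)\otimes\Pi_j)S$. Therefore
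\[
\Pi_jF_v\Pi_j=\iota(U\varphi_v)S',\qquad U=\Lambda(P^-+DP^+),\qquad S'=\big((DP^-+P^+)\otimes\Pi_j\big)S .
\]

We first show that $\|S'\|\leq1$. The summands of \eqref{fock} have orthogonal images, so it suffices to consider $z\in\Sym^k\cH$ with $k=p-1$. For $1\leq l\leq k$, let $O_l$ be the projection on $\cH^{\otimes k}$ that acts by $\Pi_j$ on slot $l$ and by $P_{\theta_{j-1}}$ on all other slots. By the symmetry of $z$,
\[
\|S'z\|^2=k\|O_kz\|^2+\|(P^+\otimes\Pi_j)z\|^2=\sum_{l=1}^k\|O_lz\|^2+\|(P^+\otimes\Pi_j)z\|^2 .
\]
The projections $O_l$ are mutually orthogonal. They are also orthogonal to $P^+\otimes\Pi_j$, which is a sum of tensor products with $\Pi_j$ in at least two slots. Thus $\|S'z\|\leq\|z\|$.

It remains to check \eqref{adm}. Write $q_-=Q_{\theta_{j-1}}(u,v)$, $q_+=Q_{\theta_j}(u,v)$ and $q=Q_t(u,v)$. Then
\[
\langle U\varphi_u,U\varphi_v\rangle=\sum_{p=2}^m\lambda_p^2\Big[\xi_p''(q_-)+(p-1)\big(\xi_p''(q_+)-\xi_p''(q_-)\big)\Big].
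\]
By Proposition \ref{prop:rep}, $0\leq q_-\leq q_+\leq q\leq1$, so this is non-negative. Moreover $q_+-q_-=\langle\Pi_j\bar x_u,\Pi_j\bar x_v\rangle\leq4\delta^2$. Using $\lambda_p^2\leq\lambda_p$ and \eqref{consts}, we obtain
\[
\langle U\varphi_u,U\varphi_v\rangle\leq\zeta''(q)+4m\,\xi'''(1)\delta^2\leq\xi''(q)-\nu''(q)+\frac c2\leq\xi''(q)-\frac c2\leq b^2\xi''(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $c\leq\xi''(1)$, since otherwise the hypothesis is empty. Take $\delta$ and $b$ from \eqref{consts}, and let $J=\lceil d/\delta^2\rceil$.

Fix $t\in[t_0,s)$. Since $Q_t\geq Q_{t_0}$, we have $\nu''(Q_t)\geq c$ on $[t,s]^2$. Let $u_1,\ldots,u_d$ be the centers of a cover of $[t,s]$ by $\rho_t$-balls of radius $\delta$. The function $\theta\mapsto\sum_l\|P_\theta\bar x_{u_l}\|^2$ is continuous and non-decreasing on $[-1,t]$, vanishes at $-1$, and is at most $d$. We can therefore choose $\theta_0,\ldots,\theta_J$ so that each of its increments is at most $\delta^2$. Then $\|\Pi_j\bar x_{u_l}\|\leq\delta$ for all $j,l$, and hence $\|\Pi_j\bar x_v\|\leq2\delta$ for all $v\in[t,s]$. So Lemma \ref{lem:win} applies.

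Since $x_t=P_tx_t$, and each $F_v$ preserves the range of $P_t=\sum_j\Pi_j$, we can write
\[
F_{v_{i+1}}\cdots F_{v_{i+n}}x_t=\sum_{j_0\leq j_1\leq\cdots\leq j_n}\Pi_{j_0}F_{v_{i+1}}\Pi_{j_1}\cdots\Pi_{j_{n-1}}F_{v_{i+n}}\Pi_{j_n}x_t .
\]
The sum has $\binom{n+J}{n+1}$ terms, and in each of them the index changes at most $J-1$ times. Applying Lemmas \ref{lem:cs} and \ref{lem:win} to each term, we obtain \eqref{hyp} with
\[
w_n=\binom{n+J}{n+1}b^n\Big(\frac{\sqrt m}{b}\Big)^{J-1},\qquad \sum_{n\geq0}w_n\leq W\coloneqq\Big(\frac{\sqrt m}{b(1-b)}\Big)^{J}.
\]
The number $W$ does not depend on $t_0$, $t$ or $s$. Proposition \ref{prop:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $Q_t(s,s)$ is non-decreasing in $t$, \eqref{noaging} follows once we find, for every $\varepsilon\in(0,1)$, a number $L$ such that
\begin{equation}\label{goal}
Q_{t_0}(s,s)<\varepsilon\qquad\text{for }s=t_0+L\text{ and all sufficiently large }t_0 .
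\end{equation}
Note that $\nu''$ is non-decreasing on $[0,1]$ and positive on $(0,1]$, because $\nu\not\equiv0$.

\emph{Case (d).} Take $c=\nu''(0)$, let $\delta$ be given by Theorem \ref{thm2}, and let $d=\sup_L\limsup_t\cN_\delta(t,t+L)$. For each $L$, the hypotheses of that theorem hold for all large $t_0$. This gives \eqref{goal} when $2(1+L)^{-\kappa}<\varepsilon$.

\emph{Case (c).} For $t\leq u\leq v$ we have $Q_t(u,v)\geq Q_t(v,v)$, and so $\rho_t(u,v)^2\leq Q_t(u,u)-Q_t(v,v)$. It follows that $\cN_\delta(t,s)\leq\lceil\delta^{-2}\rceil$ for all $\delta>0$ and $t\leq s$. Let $\delta$ and $\kappa$ be given by Theorem \ref{thm2} for $c=\nu''(\varepsilon)$ and $d=\lceil\delta^{-2}\rceil$. If $Q_{t_0}(s,s)\geq\varepsilon$, then $Q_{t_0}\geq\varepsilon$ on $[t_0,s]^2$ by monotonicity, and the theorem yields $\varepsilon\leq2(1+L)^{-\kappa}$. This is false for large $L$.

\emph{Case (b).} Let $\ell_0=\ell(\varepsilon/4)$ and $c_0=\frac\varepsilon2e^{-2\bar\mu\ell_0}$. Let $\delta$ be given by Theorem \ref{thm2} for $c=\nu''(c_0)$, and put
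\[
\ell_1=\ell(\delta/2),\qquad d=1+\lceil16\bar\mu\ell_1/\delta^2\rceil .
\]
Let $\kappa$ be the corresponding exponent, and choose $L>2(\ell_0+\ell_1)$ with $2(1+L-2\ell_0)^{-\kappa}<\varepsilon$. By \eqref{holder}, the interval $[t,t+2\ell_1]$ is covered by $d$ balls of radius $\delta/2$. By recurrence, for large $t$ every time in $[t,t+L]$ is within $\rho_t$-distance $\delta/2$ of this interval. Hence $\cN_\delta(t,t+L)\leq d$ for all large $t$.

Suppose that $t_0$ is large and $Q_{t_0}(s,s)\geq\varepsilon$, where $s=t_0+L$. Let $t_1=t_0+2\ell_0$ and $u,v\in[t_1,s]$. By recurrence there are $u'\in[u-\ell_0,u]$ and $v'\in[v-\ell_0,v]$ within $\rho_{t_0}$-distance $\varepsilon/4$ of $s$. All vectors $P_{t_0}x_w$ have norm at most one, so $Q_{t_0}(u',v')\geq\varepsilon/2$. Using \eqref{harnack} in both variables,
\[
Q_{t_1}(u,v)\geq Q_{t_0}(u,v)\geq e^{-2\bar\mu\ell_0}Q_{t_0}(u',v')\geq c_0 .
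\]
Theorem \ref{thm2} therefore applies on $[t_1,s]$. It gives $Q_{t_0}(s,s)\leq Q_{t_1}(s,s)<\varepsilon$, a contradiction.

\emph{Case (a).} Given $\delta>0$, there is $\ell$ such that $\limsup_t\rho_t(t+\tau,t+\tau')\leq\delta/2$ for all $\tau,\tau'\geq\ell$. By \eqref{holder}, these functions of $(\tau,\tau')$ are equicontinuous. Hence, for each $L$, they are at most $\delta$ on $[\ell,L]^2$ for all large $t$. The averaged trajectory is therefore recurrent, and case (b) gives \eqref{noaging}. This forces $q=0$.
\end{proof}

\appendix
\section{Appendix}

The following lemma was used in the proof of Proposition \ref{prop:rep}.

\begin{lemma}[Integrated form of the correlation equation]\label{lem:app}
If $(C,R,\mu)$ solves \eqref{eqR}--\eqref{eqmu} on $[0,T]$ with $\beta=1$, then $C$ solves \eqref{gram} on $[0,T]^2$.
\end{lemma}

\begin{proof}
Let $\widetilde C$ be the right-hand side of \eqref{gram} evaluated at $K=C$. It is symmetric, and $\widetilde C(0,0)=1$. For a symmetric kernel $K$ and $s\geq t$, put
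\[
\Phi_K(s,t)=-\mu(s)K(s,t)+\int_0^s\Sigma(s,u)K(u,t)du+\int_0^t\xi'(C(s,u))R(t,u)du .
\]
Differentiating $\widetilde C$, and using \eqref{eqR} and $R(s,s)=1$, we find that $K=\widetilde C$ satisfies
\[
\partial_sK(s,t)=\Phi_K(s,t)\quad\text{for }s>t,\qquad \frac{d}{ds}K(s,s)=1+2\Phi_K(s,s).
\]
The kernel $K=C$ satisfies the first equation by \eqref{eqC}, and the second by \eqref{eqmu}. The map $K\mapsto\Phi_K$ is affine with bounded coefficients. Hence $\Delta(s)=\sup_{[0,s]^2}|C-\widetilde C|$ obeys $\Delta(s)\leq\eta\int_0^s\Delta(u)du$ for some $\eta<\infty$, and so $\Delta\equiv0$.
\end{proof}

\end{document}
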